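\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{lmodern}
\usepackage[a4paper, hmargin={2cm}]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\conv}{conv}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CS}{C_{\cS}}
\newcommand{\eps}{\varepsilon}

\title[]{The dual of the $\cS$-cone via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\cS$-cone of Katth\"an, Naumann and Theobald contains the SAGE cone and
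the SONC cone as special cases. Their main theorem describes its dual by one
inequality for each reduced circuit. We give a short and elementary proof of
the full theorem. The inequalities of the reduced circuits imply a discrete
maximum principle, and one linear program turns this principle into membership
in the dual cone. The proof needs no relative entropy duality, no
characterization of the non-negative AG functions and no induction over
circuits.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Reznick \cite{reznick}, the arithmetic-geometric mean
inequality has served as a source of non-negativity certificates for sparse
polynomials and exponential sums. Chandrasekaran and Shah \cite{cs} introduced
the cone of sums of arithmetic-geometric mean exponentials (SAGE) and described
it by relative entropy inequalities. Iliman and de Wolff \cite{idw} introduced
the cone of sums of non-negative circuit polynomials (SONC), and the two
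approaches were shown to be equivalent in \cite{mcw,wang}. Katth\"an, Naumann
and Theobald \cite{knt} placed both in the setting of functions
\begin{equation}\label{eq:function}
  f(\xb) = \sum_{\alpha\in\cA} c_\alpha |\xb|^\alpha
         + \sum_{\beta\in\cB} d_\beta \xb^\beta ,
\end{equation}
where they become special cases of the \emph{$\cS$-cone} $\CS(\cA,\cB)$.

The duals of the SAGE cone and of the SONC cone had been described as
projections in \cite{cs,dnt}. The main result of \cite{knt}, Theorem~3.5 there,
describes the dual $\cS$-cone without auxiliary variables and shows that the
inequalities of the \emph{reduced circuits} suffice. It underlies the
applications in that paper, including the determination of the extreme rays.
Its proof has three stages. Two inductions, one for even and one for odd
circuits, lead from reduced circuits to all circuits. A decomposition lemma
leads from circuits to all convex combinations. The last stage leads from convex
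combinations to the dual cone, and it relies on a characterization of the
non-negative AG functions that comes from the convex duality argument
of~\cite{cs}.

The purpose of this note is to pass from reduced circuits to the dual cone
directly.

\subsection*{Contributions}
1. We show that the inequalities of the reduced circuits imply a maximum
principle: an upper bound for the coordinates indexed by a set
$T\subseteq\cA$ extends to all coordinates indexed by points of $\conv(T)$. See
Lemma~\ref{lem:max}. The proof invokes one circuit inequality at a time, so
that inequalities never have to be combined.

2. We deduce the whole of \cite[Theorem~3.5]{knt}, which is
Theorem~\ref{thm:main} below. Real exponents, overlapping sets $\cA$ and $\cB$
and vanishing coordinates are all covered by the same argument. The
non-negativity of an AG function is exploited only by evaluating it at points.

\smallskip

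The closest further work is that of Belovs, Blais and Bommireddi
\cite[Theorem~2.3]{bbb} on convex functions over finite domains, which contains
the combinatorial part of the theorem for positive vectors and $\cB=\emptyset$.
Polyhedral versions of that part are due to Forsg{\aa}rd and de Wolff
\cite[Section~2]{fdw} and to Blekherman, Rinc\'on, Sinn, Vinzant and Yu
\cite[Proposition~3.4]{brsvy}. Murray, Naumann and Theobald \cite{mnt} extended
reduced circuits to constrained problems. Remarks~\ref{rem:credit}
and~\ref{rem:compare} identify what our argument shares with earlier ones.

\section{AG functions and the \texorpdfstring{$\cS$}{S}-cone}\label{se:scone}

This section recalls the definitions from \cite{knt} and lists the standard
facts that we use.

\begin{notation}
Let $\N=\{0,1,2,\dots\}$ and $\R_+=[0,\infty)$. We fix finite sets
$\emptyset\neq\cA\subseteq\R^n$ and $\cB\subseteq\N^n\setminus(2\N)^n$, which
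may intersect. For a finite set $A\subseteq\R^n$ and $\beta\in\R^n$, put
\[
  \Lambda(A,\beta) := \Big\{\lambda\in\R_+^A \ :\
  \sum_{\alpha\in A}\lambda_\alpha=1,\
  \sum_{\alpha\in A}\lambda_\alpha\alpha=\beta\Big\}.
\]
For $A\subseteq\cA$, $\lambda\in\Lambda(A,\beta)$ and $v\in\R_+^\cA$, we write
$v^\lambda:=\prod_{\alpha:\,\lambda_\alpha>0}v_\alpha^{\lambda_\alpha}$. This is
a continuous function of $v\in\R_+^\cA$.
\end{notation}

Let $\R[\cA,\cB]$ be the space of the functions \eqref{eq:function} with real
coefficients, where $|\xb|^\alpha=\prod_j|x_j|^{\alpha_j}$ and
$\xb^\beta=\prod_j x_j^{\beta_j}$. At a point with a zero coordinate, the value
of such a function is either $\infty$ by convention (if a term has a negative
exponent in a vanishing variable) or the limit of its values on
$(\R\setminus\{0\})^n$. Hence non-negativity may be tested on
$(\R\setminus\{0\})^n$, and $\xb$ always denotes a point of this set.

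\begin{definition}
A function \eqref{eq:function} is an \emph{even AG function} if every $d_\beta$
vanishes and $c_\alpha<0$ for at most one $\alpha$. It is an \emph{odd AG
function} if no $c_\alpha$ is negative and $d_\beta\neq0$ for at most one
$\beta$. The \emph{$\cS$-cone} $\CS(\cA,\cB)$ consists of the finite sums of
non-negative AG functions, even or odd, in $\R[\cA,\cB]$.
\end{definition}

A pair $(v,w)\in\R^\cA\times\R^\cB$ acts on $\R[\cA,\cB]$ by
$(v,w)(f)=\sum_{\alpha}c_\alpha v_\alpha+\sum_\beta d_\beta w_\beta$. It belongs
to the \emph{dual cone} $\CS(\cA,\cB)^*$ if $(v,w)(f)\ge0$ for all
$f\in\CS(\cA,\cB)$, or equivalently for all non-negative AG functions $f$.

To treat the two parities together, we call $g$ an \emph{inner term with
exponent $\beta$} if either $g=|\xb|^\beta$ with $\beta\in\cA$, or
$g=\pm\xb^\beta$ with $\beta\in\cB$. Accordingly, $(v,w)(g)$ equals $v_\beta$ or
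$\pm w_\beta$.

\begin{remark}\label{rem:inner}
(1) By definition, the AG functions are exactly the functions
\begin{equation}\label{eq:ag}
  f=\sum_{\alpha\in\cA}c_\alpha|\xb|^\alpha-d\,g
  \qquad\text{with $c\in\R_+^\cA$, $d\in\R_+$ and an inner term $g$.}
\end{equation}

(2) An inner term with exponent $\beta$ satisfies $g(\xb)\le|\xb|^\beta$. Since
every element of $\cB$ has an odd entry, equality can always be reached by
changing the sign of at most one coordinate of $\xb$.
\end{remark}

Besides the weighted arithmetic-geometric mean inequality, we use only the
following textbook facts, see for example \cite[Chapter~7]{schrijver}. Here
$T\subseteq\R^n$ is finite.
\begin{itemize}
\item[(F1)] (Carath\'eodory) Every point of $\conv(T)$ is a convex combination,
with positive weights, of an affinely independent subset of $T$.
\item[(F2)] If $\beta\notin\conv(T)$, then some affine function is positive at
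$\beta$ and negative on $T$. This includes the case $T=\emptyset$.
\item[(F3)] A feasible and bounded linear program has an optimal solution.
\end{itemize}

\section{Reduced circuits and the dual cone}\label{se:dual}

In this section, we state the theorem, establish the maximum principle and
derive the theorem from it.

\begin{definition}
If $A\subseteq\R^n$ is affinely independent and $\beta$ lies in the relative
interior of $\conv(A)$, then $(A,\beta)$ is called a \emph{circuit}. In this
case $\Lambda(A,\beta)$ has a unique element $\lambda(A,\beta)$, and all its
entries are positive. A circuit with $A\subseteq\cA$ is
\begin{enumerate}
\item an \emph{even circuit} if $\beta\in\cA$, and a \emph{reduced} even circuit
if moreover $\conv(A)\cap\cA=A\cup\{\beta\}$;
\item an \emph{odd circuit} if $\beta\in\cB$, and a \emph{reduced} odd circuit
if moreover $\conv(A)\cap\cA=A$.
\end{enumerate}
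\end{definition}

The case $A=\{\beta\}$ is allowed. In particular, $(\{\beta\},\beta)$ is a
reduced odd circuit for every $\beta\in\cA\cap\cB$.

\begin{theorem}[Katth\"an, Naumann and Theobald]\label{thm:main}
Let $(v,w)\in\R^\cA\times\R^\cB$.
\begin{enumerate}
\item If $(v,w)\in\CS(\cA,\cB)^*$, then $v\in\R_+^\cA$.
\item For $v\in\R_+^\cA$, the following conditions are equivalent.
\begin{enumerate}
\item $(v,w)\in\CS(\cA,\cB)^*$.
\item $v_\beta\le v^\lambda$ for all $\beta\in\cA$ and
$\lambda\in\Lambda(\cA,\beta)$, and $|w_\beta|\le v^\lambda$ for all
$\beta\in\cB$ and $\lambda\in\Lambda(\cA,\beta)$.
\item $v_\beta\le v^{\lambda(A,\beta)}$ for all even circuits $(A,\beta)$, and
$|w_\beta|\le v^{\lambda(A,\beta)}$ for all odd circuits $(A,\beta)$.
\item $v_\beta\le v^{\lambda(A,\beta)}$ for all reduced even circuits
$(A,\beta)$, and $|w_\beta|\le v^{\lambda(A,\beta)}$ for all reduced odd
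circuits $(A,\beta)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Taking logarithms, with $\ln 0=-\infty$ and $0\ln0=0$, gives the formulation in
\cite[Theorem~3.5]{knt}. The substance of the theorem is the implication
(d)~$\Rightarrow$~(a), and the following example shows how we will use~(d).

\begin{example}
Let $\cA=\{0,1,\dots,N\}$ and $\cB=\emptyset$. Then (d) reads
$v_k^2\le v_{k-1}v_{k+1}$ for $0<k<N$. The leftmost maximizer of $v$ on an
interval cannot be an interior point, because this inequality would fail there.
So $v$ attains its maximum at an endpoint.
\end{example}

In general, the leftmost maximizer is replaced by a vertex of the convex hull of
all maximizers, and its two neighbors by the vertices of an empty simplex. Such
a simplex exists by the following well-known fact, which we prove for
completeness.

\begin{lemma}\label{lem:empty}
Let $S\subseteq\R^n$ be finite and $\beta\in\conv(S)$. Then there is a circuit
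$(A,\beta)$ with $\conv(A)\cap S=A$.
\end{lemma}

\begin{proof}
Among the polytopes that contain $\beta$ and have their vertices in $S$, let $P$
be minimal under inclusion, and let $A$ be its vertex set. By (F1) and
minimality, $(A,\beta)$ is a circuit. Put $\lambda=\lambda(A,\beta)$.

Suppose that $\gamma\in(P\cap S)\setminus A$. Take $\mu\in\Lambda(A,\gamma)$ and
$t=\min\{\lambda_\alpha/\mu_\alpha:\mu_\alpha>0\}$. Then
$\beta=t\gamma+\sum_{\alpha\in A}(\lambda_\alpha-t\mu_\alpha)\alpha$ is a convex
combination of points of $P\cap S$ in which some vertex of $P$ has weight zero.
The remaining points span a smaller polytope containing $\beta$, a
contradiction.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $(v,w)\in\R_+^\cA\times\R^\cB$ satisfy \textup{(d)}, and let
$T\subseteq\cA$ be a non-empty set with $v_\alpha\le1$ for all $\alpha\in T$.
Then $v_\beta\le1$ for all $\beta\in\cA\cap\conv(T)$, and $|w_\beta|\le1$ for
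all $\beta\in\cB\cap\conv(T)$.
\end{lemma}

\begin{proof}
Put $S=\cA\cap\conv(T)$. Then
\begin{equation}\label{eq:closed}
  \conv(A)\cap\cA=\conv(A)\cap S\qquad\text{for all }A\subseteq S.
\end{equation}
Suppose that $m:=\max_{\alpha\in S}v_\alpha>1$. Let
$M=\{\alpha\in S:v_\alpha=m\}$, and let $\gamma$ be a vertex of $\conv(M)$.
Since $\gamma\notin T$, we have $\gamma\in\conv(S\setminus\{\gamma\})$.
Lemma~\ref{lem:empty} for the set $S\setminus\{\gamma\}$ gives an even circuit
$(A,\gamma)$ with $A\subseteq S\setminus\{\gamma\}$, which is reduced by
\eqref{eq:closed}. Hence $m=v_\gamma\le v^{\lambda(A,\gamma)}$. The right-hand
side is a geometric mean, with positive weights, of numbers in $[0,m]$, so all
these numbers equal $m$. Thus $A\subseteq M\setminus\{\gamma\}$, which is
impossible because $\gamma\in\conv(A)$ is a vertex of $\conv(M)$. This proves
$v\le1$ on $S$.

For $\beta\in\cB\cap\conv(T)$, Lemma~\ref{lem:empty} for the set $S$ gives an
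odd circuit $(A,\beta)$ with $A\subseteq S$, which is reduced by
\eqref{eq:closed}. Hence $|w_\beta|\le v^{\lambda(A,\beta)}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) holds because each $|\xb|^\alpha$ with $\alpha\in\cA$ is a non-negative
AG function. In part (2), we have (b)~$\Rightarrow$~(c)~$\Rightarrow$~(d), since
each of these lists of inequalities contains the next. For the two remaining
implications, let $\eps>0$ and put $u_\alpha:=v_\alpha+\eps>0$ for
$\alpha\in\cA$.

\smallskip
(a)~$\Rightarrow$~(b): Let $g$ be an inner term with exponent $\beta$, and let
$\lambda\in\Lambda(\cA,\beta)$. By the weighted arithmetic-geometric mean
inequality,
\[
  u^\lambda\sum_{\alpha\in\cA}\lambda_\alpha\frac{|\xb|^\alpha}{u_\alpha}
  \ \ge\ u^\lambda\prod_{\alpha\in\cA}
        \Big(\frac{|\xb|^\alpha}{u_\alpha}\Big)^{\lambda_\alpha}
  \ =\ |\xb|^\beta\ \ge\ g(\xb).
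\]
So the first expression minus the last is a non-negative AG function, and (a)
gives
\[
  (v,w)(g)\ \le\ u^\lambda\sum_{\alpha\in\cA}\lambda_\alpha
  \frac{v_\alpha}{u_\alpha}\ \le\ u^\lambda .
\]
Letting $\eps\to0$ yields $(v,w)(g)\le v^\lambda$. For $g=|\xb|^\beta$ and
$g=\pm\xb^\beta$, these are the inequalities in~(b).

\smallskip
(d)~$\Rightarrow$~(a): Let $f$ be a non-negative AG function, written as in
\eqref{eq:ag}, and let $\beta$ be the exponent of $g$. We have to show
$(v,w)(f)\ge0$. This is clear for $d=0$, so after scaling we may assume $d=1$.
Consider the linear program
\begin{equation}\label{eq:lp}
  \text{maximize }\ \ell(\beta)\qquad\text{subject to }\
  \ell(\alpha)\le\ln u_\alpha\ \text{ for all }\alpha\in\cA ,
\end{equation}
whose unknown is an affine function $\ell(\xi)=\yb^T\xi+s$ on $\R^n$. The
constant function $\min_\alpha\ln u_\alpha$ is feasible. Given any feasible
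$\ell$, Remark~\ref{rem:inner}(2) provides a point $\xb$ with $|x_j|=e^{y_j}$
for all $j$ and $g(\xb)=|\xb|^\beta$. From $e^sf(\xb)\ge0$ we obtain
\begin{equation}\label{eq:eval}
  e^{\ell(\beta)}\ \le\ \sum_{\alpha\in\cA}c_\alpha e^{\ell(\alpha)}
  \ \le\ \sum_{\alpha\in\cA}c_\alpha u_\alpha .
\end{equation}
In particular, \eqref{eq:lp} is bounded, and by (F3) we can fix an optimal
solution $\ell$.

Let $T=\{\alpha\in\cA:\ell(\alpha)=\ln u_\alpha\}$. Then $\beta\in\conv(T)$.
Indeed, otherwise (F2) gives an affine function that is positive at $\beta$ and
negative on $T$, and adding a small positive multiple of it to $\ell$ produces a
better feasible solution.

Now rescale $(v,w)$ by setting $v'_\gamma=e^{-\ell(\gamma)}v_\gamma$ for
$\gamma\in\cA$ and $w'_\gamma=e^{-\ell(\gamma)}w_\gamma$ for $\gamma\in\cB$.
Since $\ell$ is affine, this multiplies both sides of the inequality of a
circuit $(A,\gamma)$ by the same factor $e^{-\ell(\gamma)}$. So $(v',w')$
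satisfies (d) as well, and $v'_\alpha=v_\alpha/u_\alpha\le1$ for $\alpha\in T$.
Lemma~\ref{lem:max} gives $(v',w')(g)\le1$. Together with \eqref{eq:eval}, this
shows
\[
  (v,w)(g)\ \le\ e^{\ell(\beta)}\ \le\ \sum_{\alpha\in\cA}c_\alpha(v_\alpha+\eps).
\]
Letting $\eps\to0$ in the outer inequality, we conclude that $(v,w)(f)\ge0$.
\end{proof}

The proof is complete, and we turn to its relation with earlier arguments.

\begin{remark}\label{rem:credit}
Several ingredients have precedents.

(1) The test functions in (a)~$\Rightarrow$~(b) are those of
\cite[Lemma~3.6]{knt}, formed with $v+\eps$ in place of~$v$.

(2) Affine minorants of $\ln v$ are the auxiliary variables in the description
of the dual SAGE cone in \cite{cs}, and \cite[Proposition~3.9]{knt} relates them
to (b) by Farkas' lemma. For simplex Newton polytopes, a dual vector is compared
with a point evaluation in \cite[Section~4.4]{knt}, as an application of the
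duality theory.

(3) For $\cB=\emptyset$ and positive $v$, the equivalence of (b) and (d) is
\cite[Theorem~2.3]{bbb} applied to $\ln v$. The proof in
\cite[Appendix~B.2]{bbb} selects a minimal violated simplex and a point of
largest violation in it, and then exchanges a vertex. Lemmas~\ref{lem:empty}
and~\ref{lem:max} use extremal choices of the same kind, and the vertex exchange
also occurs in~\cite{knt}.

(4) Passing to an extreme point of the set of maximizers is the idea of Bauer's
maximum principle \cite{bauer}. Obtaining logarithmic convexity from a maximum
principle by multiplying with exponentials is familiar from the three-lines
theorem. It also parallels Crouzeix's observation that a function is convex if
all its linear perturbations are quasiconvex.
\end{remark}

\begin{remark}\label{rem:compare}
The proofs in \cite{knt} and \cite{bbb} derive (b) from (d) by carrying weighted
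inequalities through vertex exchanges. Above, the only exchange takes place in
Lemma~\ref{lem:empty}, which does not involve $(v,w)$, and Lemma~\ref{lem:max}
uses only that the weights are positive and sum to one. This is why odd circuits
take two sentences and vanishing coordinates need no separate case.

Moreover, (b) is not needed on the way from (d) to (a), since the maximum
principle applies directly to the set $T$ of tight constraints, whether or not
it is affinely independent. This removes the decomposition in
\cite[Lemma~3.8]{knt}. It also removes the stage that remains even when
\cite{bbb} is used for the combinatorial part, namely the reduction to the SAGE
cone, the relative entropy criterion and the AG witnesses
\cite[Proposition~2.5 and Theorem~2.8]{knt}.
\end{remark}

\section{Outlook}

We have derived the description of the dual $\cS$-cone from two properties of
the reduced circuit inequalities: they obey a maximum principle, and they are
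invariant under multiplication by the exponential of an affine function. For
the conditional SAGE cones studied in \cite{mnt}, non-negativity is required
only on a convex set $X$, and this rescaling translates $X$. The argument
therefore does not carry over as it stands. It would be interesting to know
whether the reduced $X$-circuits of \cite{mnt} are governed by a maximum
principle as well.

\end{document}
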